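\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\Sw}{Sw}
\newcommand{\M}{\mathcal M}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[The values of the kappa invariant]{The values of the kappa invariant and Pl\"ucker formulas in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen proved that a reduced plane curve singularity in characteristic $p>0$ satisfies $\kappa\ge 2\delta-r+\mt$, with equality exactly when all its branches have multiplicity prime to $p$. We determine the complete set of values of $\kappa$ on every equisingularity class, for every $p$ and any number of branches. For a branch the answer is an explicit rule in the characteristic exponents. We also extend Nguyen's theorem to isolated hypersurface singularities of any dimension. We deduce that for $p>\max\{\mu,2\}$ there are no wild vanishing cycles and Teissier's formula $\kappa=\mu+\mu'$ holds; the bound $p>\mu$ is sharp in every dimension. Both results give Pl\"ucker formulas.
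\end{abstract}
\maketitle

\section{\bf Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p>0$. This paper is about the kappa invariant, the amount by which a singular point lowers the class of a projective curve or hypersurface.

We first fix notation. Write $i(f,g)=\dim_K K[[x,y]]/\langle f,g\rangle$. For a reduced $f\in K[[x,y]]$ vanishing at the origin, put $\mu(f)=i(f_x,f_y)$ and $\kappa(f)=i(f,\alpha f_x+\beta f_y)$ with $(\alpha:\beta)$ generic. Let $\delta(f)$, $r(f)$ and $\mt(f)$ be the delta invariant, the number of branches and the multiplicity. Nguyen's main theorem in \cite{Ng16} is the inequality
\begin{equation}\label{eq:ng}
\kappa(f)\ge 2\delta(f)-r(f)+\mt(f),
\end{equation}
in which equality holds if and only if $p$ is \emph{m-good} for $f$, that is, divides the multiplicity of no branch. When $p$ is not m-good, $\kappa$ may vary within an equisingularity class. Dedekind's classical conductor formula computes it from parametrizations of the branches (Remark \ref{rm:facts}(c)), but does not say which values are compatible with a given class. The later papers \cite{GBP16, GBP18, HRS15, AC24} concentrate on the Milnor formula $\mu=2\delta-r+1$, and we know of no determination of the range of $\kappa$.

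Our first aim is to find this range. We single out a set $\M$ of \emph{marked} points infinitely near to the origin, which does not depend on $f$, and prove that
$$\kappa(f)=2\delta(f)-r(f)+\sum_{q\in\M}m_q(f),$$
where $m_q(f)$ is the multiplicity of the strict transform at $q$. The origin is marked, and keeping only its term gives \eqref{eq:ng}. Three combinatorial rules describe exactly how $\M$ can meet the tree of infinitely near points of a curve. This yields the main result (Theorem \ref{thm:main}): \emph{the values of $\kappa$ on the equisingularity class of $f$ are precisely the numbers}
$$2\delta(f)-r(f)+\sum_{q\in N}m_q(f),$$
\emph{where $N$ runs over the subsets of the tree that obey the rules.} In particular we get the best lower and upper bounds in every class. For a branch, Theorem \ref{thm:branch} lists the values in terms of the characteristic exponents. They can have gaps, and the smallest can exceed the right side of \eqref{eq:ng} by $\mt(f)-1$.

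Our second aim is to remove the restriction to curves. For a function $f$ of $n+1$ variables with an isolated critical point and a generic linear form $z$, we prove in Theorem \ref{thm:hyp} that
$$\kappa(f)\ge\bar\mu(f)+\bar\mu_z(f),$$
with equality if and only if the vanishing cycles of $z$ on $\{f=0\}$ are tame. Here $\bar\mu(f)$ and $\bar\mu_z(f)$ are the dimensions of the spaces of vanishing cycles of $f$ and of $z|_{\{f=0\}}$. For $n=1$ this is Nguyen's theorem. For $n>1$ the criterion is cohomological, and we do not determine the range of $\kappa$.

Nguyen also showed that a plane curve has no wild vanishing cycle, and satisfies $\kappa=\mu+\mt-1$, when $p>\kappa$. Garc\'ia Barroso and P{\l}oski \cite{GBP18} reproved this under the hypothesis $p>\mu+\mt-1$; for branches, finer criteria are given in \cite{GBP16, GBP18, HRS15}. We show in Theorem \ref{thm:teissier} that, in any dimension, $p>\max\{\mu(f),2\}$ excludes wild vanishing cycles and implies the formula
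$$\kappa(f)=\mu(f)+\mu(f|_H)\qquad(H\text{ a generic hyperplane}),$$
due to Teissier \cite{Tei73} in characteristic zero. Both conclusions can fail when $\mu(f)=p$. The resulting Pl\"ucker formulas are Corollaries \ref{cor:pl1} and \ref{cor:pl2}.

Section \ref{sec2} studies the marked points. It rests on a monomial form for a coordinate function modulo $p$-th powers, an idea that we take from Giraud \cite{Gir83}. Section \ref{sec3} contains the results on plane curves. Section \ref{sec4} treats hypersurfaces, using the method of pencils of Deligne \cite{Del73} and a group-theoretic device of Serre and Tate \cite{ST68}.

\section{\bf Marked points}\label{sec2}

Let $O$ be the closed point of $\operatorname{Spec}K[[x,y]]$. A \emph{point} will mean $O$ or a point infinitely near to it. Blowing up a point $q$ creates a curve $E_q$, whose points are the \emph{successors} of $q$. For $q\ne O$, let $q^-$ be the point of which $q$ is a successor. We write $s\le q$ if $q$ is equal or infinitely near to $s$, and $q\to q'$ if $q$ is \emph{proximate} to $q'$, that is, lies on $E_{q'}$ or on its strict transform. A point $q\neq O$ is \emph{free} if it is proximate to $q^-$ only. Otherwise it is proximate to exactly two points and is called a \emph{satellite}.

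Let $u,v$ be formal coordinates at $q$. The order $\ord_q$ of a form $\phi\,du+\psi\,dv$ is $\min\{\ord\phi,\ord\psi\}$, and that of $\phi\,du\wedge dv$ is $\ord\phi$.

\begin{definition}
For a regular parameter $z\in K[[x,y]]$ and a point $q$, put
$$\lambda_q(z)=1+\ord_q(dz),\quad \lambda_q=\min\{\lambda_q(x),\lambda_q(y)\},\quad A_q=2+\ord_q(dx\wedge dy).$$
The point $q$ is \emph{marked} if $\lambda_q>\sum_{q\to q'}\lambda_{q'}$. The set of marked points is denoted by $\M$.
\end{definition}

Every $dz$ is a combination of $dx$ and $dy$. So $\lambda_q$ is the minimum of all the $\lambda_q(z)$, and $\M$ is independent of the coordinates. The definitions give
\begin{equation}\label{eq:2l}
2\lambda_q\le A_q.
\end{equation}
Since $A_q-1$ is the order of $dx\wedge dy$ along $E_q$, we also have
\begin{equation}\label{eq:A}
A_q=c_q+\sum_{q\to q'}A_{q'},
\end{equation}
where $c_q=2,1,0$ according as $q$ is $O$, free or a satellite.

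\begin{remark}\label{rm:facts}
We shall use the following standard facts (see \cite{Cam80}, and \cite{Cas00} for the combinatorics of proximity).

(a) Let $f$ be reduced, $m_q=m_q(f)$, and $T(f)=\{q:m_q>0\}$. Then
$$m_q=\sum_{s\to q}m_s,\qquad 2\delta(f)=\sum_q m_q(m_q-1).$$
The tree $T(f)$ is the union of $r(f)$ infinite chains, one for each branch. Almost all points of each chain are free and of multiplicity one. Conversely, an infinite chain of successors that starts at $O$ and has only finitely many satellites is the chain of a unique branch. Two curves $f,g$ are \emph{equisingular} if there is an \emph{isomorphism} $T(f)\to T(g)$, by which we mean a bijection preserving the successor and proximity relations. It then preserves the $m_q$ and the $A_q$.

(b) Let $f$ be irreducible, and let $q\in T(f)$ have a free successor in $T(f)$. If numbers $\phi_s,\epsilon_s$ satisfy $\phi_s=\epsilon_s+\sum_{s\to s'}\phi_{s'}$ for $s\le q$, then
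\begin{equation}\label{eq:tel}
\sum_{s\le q}\epsilon_s m_s=m_q\phi_q.
\end{equation}
Indeed, no point of $T(f)$ after $q$ is proximate to a point before $q$. So by (a) the coefficient of $\phi_s$ on the left vanishes for $s<q$.

(c) For a branch $f_i$ with primitive parametrization $(x(t),y(t))$, put
$$\Lambda(f_i)=1+\min\{\ord x'(t),\ord y'(t)\}.$$
This is the least exponent prime to $p$ in the parametrization, and it is finite. Dedekind's formula gives, for $f=f_1\cdots f_r$,
\begin{equation}\label{eq:ded}
\kappa(f)=2\delta(f)-r(f)+\sum_{i=1}^r\Lambda(f_i).
\end{equation}
We recall the reason. On the branches consider $\omega_f=dx/f_y=-dy/f_x$. Under a blowing up with $f=u^m\tilde f$ one has $\omega_f=u^{1-m}\omega_{\tilde f}$, so the orders of $\omega_f$ on the branches add up to $-2\delta(f)$. Now take orders in $(\alpha f_x+\beta f_y)\omega_f=\beta\,dx-\alpha\,dy$.
\end{remark}

The first lemma follows a single parameter through all blowing ups.

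\begin{lemma}\label{lm:mono}
Let $z$ be a regular parameter. At each point $q$ there are coordinates $u,v$ for which one of the following holds.
\begin{itemize}
\item[(I)] $dz=d(u^av)$. Either $q=O$ and $a=0$, or $q$ is free, $E_{q^-}=\{u=0\}$ and $a=\lambda_{q^-}(z)$.
\item[(II)] $dz=d(u^a)$, $q$ is free, $E_{q^-}=\{u=0\}$, and $a=\lambda_{q^-}(z)$ is prime to $p$.
\item[(III)] $dz=d(u^av^b)$, $q$ is a satellite on $E_{q'}=\{u=0\}$ and $E_{q''}=\{v=0\}$, and $a=\lambda_{q'}(z)$, $b=\lambda_{q''}(z)$ are not both divisible by $p$.
\end{itemize}
The number $\lambda_q(z)-\sum_{q\to q'}\lambda_{q'}(z)$ is $1$ in type {\rm (I)} and $0$ otherwise.

If $p\mid\lambda_q(z)$, all free successors of $q$ have type {\rm (I)}. If $p\nmid\lambda_q(z)$, then $q$ has a successor of type {\rm (I)} only when $q$ itself has type {\rm (I)}. In that case there is exactly one, the point in the direction $v=0$.
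\end{lemma}

\begin{proof}
At $O$ take $v=z$. Suppose that one of the three forms holds at $q$. In each case $dz=d(u^av^b)$ with $a,b$ not both divisible by $p$. Hence $\lambda_q(z)=a+b$, which gives the assertion on the difference. We examine the successors of $q$.

In the direction $v=0$ the monomial becomes $u_1^{a+b}v_1^b$, where $E_q=\{u_1=0\}$. This successor has the same type as $q$.

In the direction $u=0$ the monomial becomes $u_1^av_1^{a+b}$, where $E_q=\{v_1=0\}$. This successor has type (III) if $q\ne O$. If $q=O$ it has type (II), after exchanging the coordinates.

Every other successor is free. It has coordinates $u,v_1$ with $v=u(c+v_1)$ and $c\in K^*$, and the monomial is $u^{a+b}(c+v_1)^b$. If $p\nmid a+b$, the unit is an $(a+b)$-th power and can be absorbed into $u$, giving type (II). If $p\mid a+b$, then $p\nmid b$, so $u$ and $v_2=(c+v_1)^b-c^b$ are coordinates. As $d(u^{a+b})=0$, we get $dz=d(u^{a+b}v_2)$, which is type (I).

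The last assertions follow from this list, since $p\mid a+b$ is impossible for $q=O$ and in type (II).
\end{proof}

\begin{proposition}\label{pro:rules}
The number $\lambda_q-\sum_{q\to q'}\lambda_{q'}$ is $1$ for $q\in\M$ and $0$ otherwise. Moreover:
\begin{itemize}
\item[(i)] $O$ is marked, and no satellite is marked.
\item[(ii)] If $p\mid\lambda_q$, all free successors of $q$ are marked.
\item[(iii)] If $p\nmid\lambda_q$, then $q$ has exactly one marked successor when $q\in\M$ and $2\lambda_q<A_q$, and has none otherwise.
\end{itemize}
\end{proposition}

\begin{proof}
Say that $z$ is \emph{adapted} to $q$ if $\lambda_s(z)=\lambda_s$ for all $s\le q$. A generic linear form is adapted to any given finite set of points. If $z$ is adapted to $q$, a point $s\le q$ is marked exactly when it has type (I) for $z$. Lemma \ref{lm:mono} therefore gives the first assertion, (i) and (ii). It also shows that, for $p\nmid\lambda_q$, there is at most one marked successor, and none unless $q\in\M$.

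Let $q\in\M$ and $p\nmid\lambda_q$. If $q$ has a marked successor $s$, then by \eqref{eq:2l} and \eqref{eq:A},
$$2\lambda_q+2=2\lambda_s\le A_s=A_q+1,$$
so $2\lambda_q<A_q$.

Suppose instead that $q$ has no marked successor. Take $z$ adapted to $q$, let $s$ be the successor of type (I) for $z$, and take $z'$ adapted to $s$. The point $q$ has type (I) for both parameters, so with $a=\lambda_q-1$ we can write
$$dz=d(u^av),\qquad dz'=d(u^aw).$$
Here $w$ is a unit times the second coordinate that Lemma \ref{lm:mono} provides for $z'$. As $s$ is not of type (I) for $z'$, the smooth curves $v=0$ and $w=0$ have different tangents. Thus $w=cu+c'v+\cdots$ with $c\ne0$. The part of $dz\wedge dz'$ of degree $2a$ is
$$d(u^av)\wedge d(cu^{a+1})=-c\,(a+1)\,u^{2a}\,du\wedge dv\neq0.$$
Since $dz\wedge dz'$ is a multiple of $dx\wedge dy$, we obtain $A_q\le 2a+2=2\lambda_q$.
\end{proof}

\begin{proposition}\label{pro:branch}
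If $f$ is irreducible, then $\Lambda(f)=\sum_{q\in\M}m_q(f)$.
\end{proposition}

\begin{proof}
Let $q_0=O,q_1,\ldots$ be the points of $f$. Choose $k_0$ so that $q_k$ is free and of multiplicity one for $k\ge k_0$. At such a point the strict transform is smooth and transversal to $E_{q_{k-1}}=\{u=0\}$, so $\ord u(t)=1$. For $z\in\{x,y\}$ we claim that
$$1+\ord z'(t)=\lim_{k\to\infty}\lambda_{q_k}(z).$$
If some $q_k$ with $k\ge k_0$ has type (II), then so do all later points, and both sides equal the exponent $a$. Otherwise all these points have type (I). Then $1+\ord z'(t)\ge\lambda_{q_k}(z)$ and $\lambda_{q_k}(z)\to\infty$, so both sides are infinite.

Taking the minimum over $z\in\{x,y\}$ gives $\Lambda(f)=\lim\lambda_{q_k}$. By Proposition \ref{pro:rules} and \eqref{eq:tel}, for $k\ge k_0$ the number $\lambda_{q_k}$ is the sum of the $m_s$ over the marked $s\le q_k$.
\end{proof}

We now turn Proposition \ref{pro:rules} into a condition that involves only the equisingularity class.

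\begin{definition}\label{def:adm}
Let $f$ be reduced and $N\subset T(f)$. Put $\epsilon_q=1$ for $q\in N$ and $\epsilon_q=0$ otherwise, and define recursively
$$\lambda^N_q=\epsilon_q+\sum_{q\to q'}\lambda^N_{q'}.$$
We call $N$ \emph{admissible} if the following hold for all $q\in T(f)$.
\begin{itemize}
\item[(A1)] $N$ contains $O$ and contains no satellite.
\item[(A2)] If $p\mid\lambda^N_q$, all free successors of $q$ in $T(f)$ belong to $N$.
\item[(A3)] If $p\nmid\lambda^N_q$, at most one successor of $q$ belongs to $N$, and none does unless $q\in N$ and $2\lambda^N_q<A_q$.
\end{itemize}
\end{definition}

\begin{proposition}\label{pro:real}
A set $N\subset T(f)$ is admissible if and only if $N=\iota^{-1}(\M)$ for some reduced $g$ and some isomorphism $\iota\colon T(f)\to T(g)$. In that case $2\lambda^N_q\le A_q$ for all $q\in T(f)$.
\end{proposition}

\begin{proof}
If $N=\iota^{-1}(\M)$, then $\lambda^N_q=\lambda_{\iota(q)}$ and $A_q=A_{\iota(q)}$. Admissibility follows from Proposition \ref{pro:rules}, and the inequality from \eqref{eq:2l}.

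Let $N$ be admissible. We construct, level by level, an injective map $\iota$ on $T(f)$ that preserves the successor and proximity relations and satisfies $\iota^{-1}(\M)=N$. Put $\iota(O)=O$, and suppose that $\iota$ has been defined up to $q$. Then $\lambda_{\iota(q)}=\lambda^N_q$ and $A_{\iota(q)}=A_q$.

A satellite successor of $q$, proximate to $q$ and $q'$, is sent to the successor of $\iota(q)$ proximate to $\iota(q')$. The former is not in $N$ and the latter is not marked.

The finitely many free successors of $q$ in $T(f)$ are sent to distinct free points of $E_{\iota(q)}$, as follows. If $p\mid\lambda^N_q$, they all lie in $N$ and all free points of $E_{\iota(q)}$ are marked, so any choice will do. If $p\nmid\lambda^N_q$, there are infinitely many unmarked free points on $E_{\iota(q)}$, and we use them for the successors outside $N$. If a successor lies in $N$, it is the only one, and (A3) and Proposition \ref{pro:rules}(iii) provide a marked point for it.

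The images of the $r(f)$ chains of $T(f)$ are distinct chains with finitely many satellites. Let $g$ be the product of the corresponding branches. Then $T(g)=\iota(T(f))$.
\end{proof}

\section{\bf Kappa invariants and Pl\"ucker formulas}\label{sec3}

\begin{theorem}\label{thm:main}
Let $f\in K[[x,y]]$ be reduced. Then
$$\kappa(f)=2\delta(f)-r(f)+\sum_{q\in\M}m_q(f).$$
The set of the numbers $\kappa(g)$, for $g$ equisingular to $f$, is
$$\Big\{\,2\delta(f)-r(f)+\sum_{q\in N}m_q(f)\ :\ N\subset T(f)\text{ admissible}\,\Big\}.$$
\end{theorem}

\begin{proof}
The multiplicities $m_q$ are additive over the branches, so the formula follows from \eqref{eq:ded} and Proposition \ref{pro:branch}. Apply it to every $g$ equisingular to $f$ and use Proposition \ref{pro:real}.
\end{proof}

Define $N_0=N_0(f)\subset T(f)$ recursively as follows: $q\in N_0$ if and only if $q=O$, or $q$ is free and $p\mid\lambda^{N_0}_{q^-}$. This set gives the optimal form of \eqref{eq:ng}.

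\begin{corollary}\label{cor:min}
Every reduced $f$ satisfies
$$\kappa(f)\ge 2\delta(f)-r(f)+\sum_{q\in N_0}m_q(f),$$
and equality is attained in every equisingularity class.
\end{corollary}

\begin{proof}
The set $N_0$ is clearly admissible. We show by induction that $\lambda^N_q\ge\lambda^{N_0}_q$ for every admissible $N$. This is immediate for $O$ and for satellites. Let $q$ be free. If $\lambda^N_{q^-}>\lambda^{N_0}_{q^-}$, then $\lambda^N_q\ge\lambda^{N_0}_{q^-}+1\ge\lambda^{N_0}_q$. If $\lambda^N_{q^-}=\lambda^{N_0}_{q^-}$, then $q\in N_0$ implies $q\in N$ by (A2). This completes the induction.

By \eqref{eq:tel}, the sum $\sum_{q\in N}m_q(f_i)$ is the limit of $\lambda_q^N$ along the branch $f_i$. So it is smallest for $N=N_0$. Now sum over the branches.
\end{proof}

For a branch, the admissible sets can be listed. Let $(\beta_0;\beta_1,\ldots,\beta_h)$ be its characteristic exponents in the sense of \cite{Cam80}. They are the exponents of a complex branch with the same multiplicity sequence, so $\beta_0=\mt(f)$. Put $e_i=\gcd(\beta_0,\ldots,\beta_i)$ and $\beta_{h+1}=\infty$.

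\begin{theorem}\label{thm:branch}
Let $f$ be a singular branch. The values of $\kappa$ on its equisingularity class are exactly the numbers $2\delta(f)-1+L_{h+1}$, where $L_1=\beta_0$, $L_{i+1}=L_i+D_i$, and the integers $D_1,\ldots,D_h$ are subject to the following conditions.
\begin{itemize}
\item[(i)] If $pe_i\nmid L_i$, then $D_i=0$.
\item[(ii)] If $pe_i\mid L_i$, then
$$0<D_i\le\min\{\beta_{i+1}-\beta_i,\ \beta_0+\beta_i-2L_i\},$$
and either $D_i=\beta_{i+1}-\beta_i$, or $D_i$ is divisible by $e_i$ but not by $pe_i$.
\end{itemize}
The smallest value is obtained by always taking $D_i=\min\{e_i,\beta_{i+1}-\beta_i\}$ in {\rm (ii)}.
\end{theorem}

\begin{proof}
We recall Enriques' description of $T(f)$ (see \cite[Chapter 5]{Cas00}). It has $h$ maximal runs of consecutive satellites, and the last point $q_i$ of the $i$-th run has multiplicity $e_i$. The multiplicities of the free points before $q_1$ add up to $\beta_1-\beta_0$. The point $q_i$ is followed by a run of $k_i=\lceil(\beta_{i+1}-\beta_i)/e_i\rceil$ free points $s_1,s_2,\ldots$, and
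$$m_{s_1}+\cdots+m_{s_j}=\min\{je_i,\ \beta_{i+1}-\beta_i\}\qquad(j\le k_i).$$

For an admissible $N$, let $L_i$ be the sum of the $m_s$ over the $s\le q_i$ in $N$, and let $L_{h+1}$ be the sum over all of $N$. By \eqref{eq:A} and \eqref{eq:tel},
\begin{equation}\label{eq:LA}
e_i\lambda^N_{q_i}=L_i,\qquad e_iA_{q_i}=\beta_0+\beta_i.
\end{equation}
Since $\lambda_O^N=1$ and $A_O=2$, rule (A3) shows that $O$ is the only point of $N$ before $q_1$. Hence $L_1=\beta_0$.

Fix $i$ and put $s_0=q_i$. If $k\ge1$ and $s_k\notin N$, then $\lambda^N_{s_k}=\lambda^N_{s_{k-1}}$ is prime to $p$ by (A2), so the successor of $s_k$ is not in $N$ by (A3). Thus $N$ meets the run in an initial segment $s_1,\ldots,s_j$. As $q_i\notin N$, we have $j=0$ exactly when $p\nmid\lambda^N_{q_i}$. This is case (i).

Suppose that $p\mid\lambda^N_{q_i}$. For $k\le j$ we have $\lambda^N_{s_k}=\lambda^N_{q_i}+k$ and $A_{s_k}=A_{q_i}+k$. The inequality of Proposition \ref{pro:real} and rule (A2) give
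\begin{equation}\label{eq:j}
1\le j\le \min\{k_i,\ A_{q_i}-2\lambda^N_{q_i}\},\qquad p\nmid j\ \text{ or }\ j=k_i.
\end{equation}
Conversely, \eqref{eq:j} implies (A2) and (A3) at $q_i$ and along the run, because $2\lambda^N_{s_k}<A_{s_k}$ for $k<j$. These rules impose nothing at a point whose successor is a satellite.

Finally, $D_i=\min\{je_i,\beta_{i+1}-\beta_i\}$ and $j=\lceil D_i/e_i\rceil$. So \eqref{eq:LA} turns \eqref{eq:j} into (ii). The set $N_0$ corresponds to $j=1$. Theorem \ref{thm:main} and Corollary \ref{cor:min} finish the proof.
\end{proof}

For a branch $f$, let $\beta_*(f)$ be the first of $\beta_0,\beta_1,\ldots$ that is prime to $p$. It is $1$ if $f$ is smooth.

\begin{corollary}\label{cor:max}
If $f=f_1\cdots f_r$ is reduced, with $f_i$ irreducible, then
$$\kappa(f)\le2\delta(f)-r(f)+\sum_{i=1}^r\beta_*(f_i).$$
If $f$ is irreducible and $p\mid\mt(f)$, then $\kappa(f)\le\frac{2p}{p-1}\,\delta(f)$. Both bounds are attained by $y^p-x^m$ with $m>p$ and $p\nmid m$.
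\end{corollary}

\begin{proof}
By \eqref{eq:ded}, the first bound reduces to $L_{h+1}\le\beta_*(f)=\beta_k$ for a singular branch. If $k=0$, all $D_i$ vanish. Let $k\ge1$. If $D_i=0$ for all $i\ge k$, then $L_{h+1}=L_k\le(\beta_0+\beta_k)/2\le\beta_k$ by \eqref{eq:LA} and Proposition \ref{pro:real}.

Otherwise let $i\ge k$ be the last index with $D_i>0$. For $j\ge k$ we have $p\nmid e_j$. So if $D_j\ne\beta_{j+1}-\beta_j$, then $L_{j+1}$ is prime to $p$ and all later $D$'s vanish. Hence $D_j=\beta_{j+1}-\beta_j$ for $k\le j<i$, and
$$L_{h+1}=L_i+D_i\le\beta_0+\beta_i-L_i=\beta_0+\beta_k-L_k\le\beta_k.$$

If $k\ge1$, then $p$ divides $e_{k-1}/e_k$, and so
$$2\delta(f)=\sum_{i=1}^h(e_{i-1}-e_i)(\beta_i-1)\ge(p-1)(\beta_k-1).$$
This gives the second bound. The curve $y^p-x^m$ has $\kappa=p(m-1)$ and $2\delta=(p-1)(m-1)$.
\end{proof}

\begin{example}
Write $\Lambda=\kappa-2\delta+1$. For a branch with $p\mid\beta_0$, Nguyen's theorem says that $\Lambda>\beta_0$.

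(a) For exponents $(\beta_0;\beta_1)$ with $p\mid\beta_0$, the values of $\Lambda$ are all the integers prime to $p$ with $\beta_0<\Lambda\le\beta_1$.

(b) Let $p=3$. The values of $\Lambda$ are $8,10,11,13,14$ for the exponents $(6;14,17)$, and $8,10,14$ for $(6;14,23)$.

(c) Let $p=2$. Then $\Lambda=5$ for every branch with exponents $(4;6,7)$, and $\Lambda=7$ for every branch with exponents $(4;6,9)$. So $\kappa$ can be constant on a class for which $p$ is not m-good.

(d) The smallest value of $\Lambda$ on a class is at most $e_0+\cdots+e_h\le 2\beta_0-1$. It equals $2\beta_0-1$ when $p=2$, $\beta_0=2^h$ and $\beta_{i+1}-\beta_i>e_i$ for $1\le i<h$.
\end{example}

Let $C\subset\mathbb P^2$ be an irreducible curve of degree $d\ge2$, with Gauss map $\rho$ and dual curve of degree $\check d$. Let $f_P$ be a local equation at a singular point $P$. Let $\delta(C)$ and $r(C)$ be the sums of the $\delta(f_P)$ and of the $r(f_P)$.

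\begin{corollary}\label{cor:pl1}
Put $c=d(d-1)-2\delta(C)+r(C)$. Then
$$\deg(\rho)\cdot\check d=c-\sum_P\sum_{q\in\M}m_q(f_P).$$
Consequently, with $\gamma$ running over the branches at the singular points,
$$c-\sum_\gamma\beta_*(\gamma)\ \le\ \deg(\rho)\cdot\check d\ \le\ c-\sum_P\sum_{q\in N_0(f_P)}m_q(f_P).$$
\end{corollary}

\begin{proof}
We have $\deg(\rho)\cdot\check d=d(d-1)-\sum_P\kappa(f_P)$ by \cite{Pie78, Ng16}. Apply Theorem \ref{thm:main} and Corollaries \ref{cor:min} and \ref{cor:max}.
\end{proof}

\section{\bf Hypersurface singularities}\label{sec4}

Let $n\ge1$ and $R=K[[x_0,\ldots,x_n]]$, with maximal ideal $\m$. Let $f\in\m^2$ have Jacobian ideal $J$, and assume that $\mu(f)=\dim R/J$ is finite. Every isolated hypersurface singularity has such an equation \cite[Section 3]{HRS15}. By finite determinacy \cite{BGM12} we may take $f$ to be a polynomial.

For a nonzero linear form $z$ with kernel $H$, let $J_z$ be the ideal generated by the derivatives of $f$ in the directions of $H$. Put
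$$\kappa_z(f)=\dim R/(\langle f\rangle+J_z).$$
Its value for generic $z$ is denoted by $\kappa(f)$. This is the multiplicity of $J$ on $R/\langle f\rangle$, so it is finite.

\begin{remark}\label{rm:van}
We use \'etale cohomology with coefficients in $\mathbb F_\ell$, for a prime $\ell\ne p$. Let $\varphi\colon Y\to S$ be a flat morphism to a smooth curve, whose fibres are local complete intersections of dimension $m$. Assume that $\varphi$ has finitely many non-smooth points $P$.

(a) The vanishing cycles at $P$ are concentrated in degree $m$ \cite[Corollaire 2.10]{Ill03}. They form a finite-dimensional representation $\Phi(\varphi,P)$ of the inertia group, which depends only on the henselization of $\varphi$ at $P$. Its Swan conductor is an integer $\Sw\Phi(\varphi,P)\ge0$. It is zero exactly when the representation is \emph{tame}, that is, trivial on the wild inertia group, which is a pro-$p$ group.

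(b) If $Y$ is smooth at $P$, then $\dim\Phi(\varphi,P)+\Sw\Phi(\varphi,P)$ is the Milnor number of $\varphi$ at $P$ \cite[Th\'eor\`eme 2.4]{Del73}.

(c) If $\varphi$ is proper, with geometric generic fibre $Y_{\bar\eta}$, then
$$\chi(Y_{\bar\eta})-\chi(Y_s)=(-1)^m\sum_{P\in Y_s}\dim\Phi(\varphi,P)$$
for every closed point $s\in S$. If moreover $S=\mathbb P^1$, the Grothendieck--Ogg--Shafarevich formula reads (cf.\ \cite[Section 2]{Del73})
$$\chi(Y)=2\chi(Y_{\bar\eta})-(-1)^m\sum_P\big(\dim\Phi(\varphi,P)+\Sw\Phi(\varphi,P)\big).$$

(d) The Euler characteristic of a proper variety is independent of $\ell$ (see \cite{Ill06}). For a smooth projective hypersurface of dimension $m\ge-1$ and degree $d$, it is $\chi_m=m+2+((1-d)^{m+2}-1)/d$. Hence
\begin{equation}\label{eq:chi}
\chi_n-2\chi_{n-1}+\chi_{n-2}=(-1)^nd(d-1)^n.
\end{equation}
\end{remark}

Put $\bar\mu(f)=\dim\Phi(f,0)$ and $\Sw(f)=\Sw\Phi(f,0)=\mu(f)-\bar\mu(f)$. If $\kappa_z(f)<\infty$, then the restriction of $z$ to $\{f=0\}$ is flat near $0$, with an isolated non-smooth point there. We denote its vanishing cycles by $\Phi_z$ and put $\bar\mu_z(f)=\dim\Phi_z$.

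\begin{theorem}\label{thm:hyp}
If $\kappa_z(f)<\infty$, then
$$\kappa_z(f)=\bar\mu(f)+\bar\mu_z(f)+\Sw\Phi_z,$$
and the terms on the right are independent of $\ell$. If $\mu(f|_H)<\infty$, then $\bar\mu_z(f)=\bar\mu(f|_H)$. In particular, for generic $z$,
$$\kappa(f)\ge\bar\mu(f)+\bar\mu_z(f),$$
with equality if and only if $\Phi_z$ is tame. Equality holds whenever $p>\bar\mu_z(f)+1$.
\end{theorem}

\begin{proof}
We may assume that $z=x_0$.

{\bf Step 1: a projective model.} Let $F=f+G_{d-1}+G_d$, where $d$ is large and $G_{d-1},G_d$ are generic forms of degrees $d-1,d$. Such sums of two forms take arbitrary $1$-jets at any point other than $0$. By a dimension count, the affine hypersurface $F=0$ and its section by $H$ are therefore smooth away from $0$. Also $G_d$ and $G_d|_H$ define smooth projective hypersurfaces.

We claim that $F$ has the same local invariants as $f$. We use Tougeron's lemma \cite[Lemma 5.10]{Ar69} over the henselian local ring of affine space at $0$. It says that if a polynomial $\Psi(y)$ satisfies $\Psi(0)\in\m I^2$, where $I$ is generated by the $\partial\Psi/\partial y_j(0)$, then $\Psi$ has a zero with coordinates in $\m I$. Apply it to
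$$f(x+y)-F(x)\quad\text{and}\quad(1+y_0)\,f(x_0,x_1+y_1,\ldots,x_n+y_n)-F(x).$$
The ideals $I$ are $J$ and $\langle f\rangle+J_z$, which are $\m$-primary, so the hypothesis holds for large $d$. The first polynomial shows that $f$ and $F$ are right equivalent. The second shows that their zero sets are isomorphic by a map preserving $x_0$. If $\mu(f|_H)<\infty$, the same argument shows that $f|_H$ and $F|_H$ are right equivalent. This proves the claim.

Let $V\subset\mathbb P^{n+1}$ be the closure of $\{F=0\}$, let $x_\infty$ be the homogenizing coordinate, and put $V_0=V\cap\{x_0=0\}$. Consider the family of the closures of the hypersurfaces $F=t$. Over a neighbourhood of $t=0$, its only non-smooth point is the origin. So Remark \ref{rm:van}(c) gives
\begin{equation}\label{eq:V}
\chi_n-\chi(V)=(-1)^n\bar\mu(f).
\end{equation}

{\bf Step 2: a pencil.} Let $\varphi\colon Y\to\mathbb P^1$ be the family of sections of $V$ by the hyperplanes through $W=\{x_0=x_\infty=0\}$. Since $V\cap W$ is smooth, $\chi(Y)=\chi(V)+\chi_{n-2}$, and all fibres are smooth along $W$. The fibre at infinity is smooth as well. So the non-smooth points of $\varphi$ are the affine solutions of
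$$F=\partial F/\partial x_1=\cdots=\partial F/\partial x_n=0.$$
The homogenized system has no solution with $x_\infty=0$. Indeed, a solution with $x_0=0$ would be a singular point of $G_d|_H=0$. A solution with $x_0\ne0$ would be a singular point of $G_d=0$, by Euler's relation.

The system thus defines a finite scheme, which has length $d(d-1)^n$ by B\'ezout's theorem. Its length at the origin is $\kappa_z(f)$. At any other solution, $x_1,\ldots,x_n$ give local coordinates on $V$, and the length is the Milnor number of $\varphi$. Remark \ref{rm:van}(b),(c) now gives
$$\chi(V)+\chi_{n-2}=2\chi_{n-1}+(-1)^n\big(d(d-1)^n-\kappa_z(f)+\bar\mu_z(f)+\Sw\Phi_z\big).$$
Together with \eqref{eq:chi} and \eqref{eq:V}, this is the required formula.

The fibre $V_0$ of $\varphi$ is singular only at the origin, so
$$\chi_{n-1}-\chi(V_0)=(-1)^{n-1}\bar\mu_z(f).$$
This and \eqref{eq:V} show that $\bar\mu(f)$ and $\bar\mu_z(f)$ are independent of $\ell$. Hence so are $\Sw(f)$ and $\Sw\Phi_z$. If $\mu(f|_H)<\infty$, comparison with \eqref{eq:V} for $F|_H$ gives $\bar\mu_z(f)=\bar\mu(f|_H)$.

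{\bf Step 3: tameness.} Following \cite{ST68}, choose for $\ell$ a prime that is a primitive root modulo $p$. The order of $\mathrm{GL}_k(\mathbb F_\ell)$ is then prime to $p$ for $k<p-1$. Therefore
\begin{equation}\label{eq:ST}
\Sw\Phi>0\quad\Longrightarrow\quad\dim\Phi\ge p-1
\end{equation}
for every inertia representation $\Phi$ over this $\mathbb F_\ell$. Taking $\Phi=\Phi_z$ proves the last assertion.
\end{proof}

\begin{remark}
Let $n=1$ and let $z$ be generic. Then $\bar\mu(f)=2\delta(f)-r(f)+1$ by \cite{Del73, MHW01}. The space $\Phi_z$ is the reduced permutation representation on the $\mt(f)$ geometric points of the generic fibre of $z$ on the germ. It is tame exactly when $p$ is m-good for $f$. So in this case the inequality and its equality criterion are Nguyen's theorem.
\end{remark}

To obtain a condition on $p$ in terms of $\mu(f)$ alone, we need a bound for $\kappa(f)$. Put $\eta_i=\partial f/\partial x_i$. The ring $R$ is free of rank $\mu(f)$ over $B=K[[\eta_0,\ldots,\eta_n]]$; let $\mathrm{Nm}\colon R\to B$ be the norm. For $z=\sum c_ix_i$, the ideal $J_z$ is generated by the equations of the line $\eta=\tau c$. So $R/J_z$ is free over $K[[\tau]]$, and every nonzero $\phi\in R$ satisfies
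\begin{equation}\label{eq:norm}
\dim R/(\langle\phi\rangle+J_z)=\ord_\tau(\mathrm{Nm}\,\phi)(\tau c)=\ord(\mathrm{Nm}\,\phi)\qquad\text{for generic }z.
\end{equation}

\begin{lemma}\label{lm:2mu}
If $\mu(f)<p$, then $\kappa(f)\le2\mu(f)$. The inequality is strict when $\mu(f)>1$.
\end{lemma}

\begin{proof}
Let $\nu_j$ be the extensions of the order valuation of $B$ to the fraction field of $R$, normalized to have value group $\mathbb Z$. Let $b_j$ be their ramification indices and $d_j$ their residue degrees. As $\mu(f)<p$, the field extension and the residue extensions are separable, and the ramification is tame. By \eqref{eq:norm},
$$\mu(f)=\sum d_jb_j,\qquad\kappa(f)=\sum d_j\nu_j(f).$$
Put $a_j=\min_i\nu_j(x_i)$. Since $\eta_0\in\m$, we have $0<a_j\le b_j<p$. We claim that $\nu_j(f)\le a_j+b_j$, and we drop the index $j$ to prove it.

The completion at $\nu$ is $k((\pi))$, where $k$ is a finite separable extension of $K(\eta_1/\eta_0,\ldots,\eta_n/\eta_0)$ and $\pi^b\in k^*\eta_0$. The commuting derivations $\partial_i=\partial/\partial\eta_i$ extend uniquely to this field. Each $\eta_0\partial_i$ preserves $k$ and $k\pi$, so
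$$\nu(\partial_i\phi)\ge\nu(\phi)-b\qquad\text{for all }\phi.$$
The Euler operator $E=\sum\eta_i\partial_i$ kills $k$, and $E\pi=\pi/b$. So $\nu(E\phi)=\nu(\phi)$ whenever $p\nmid\nu(\phi)$.

Consider the Legendre transform $g=\sum x_i\eta_i-f$. The chain rule gives $\partial_if=\sum_s\eta_s\partial_ix_s$, whence $\partial_ig=x_i$. It follows that $\partial_ix_s=\partial_sx_i$, and so $\partial_if=Ex_i$. Choosing $i$ with $\nu(x_i)=a$, we get
$$\nu(f)-b\le\nu(\partial_if)=\nu(Ex_i)=a.$$
This proves the claim, and hence $\kappa(f)\le\sum d_j(a_j+b_j)\le2\mu(f)$.

If $\kappa(f)=2\mu(f)$, then $a_j=b_j$ for all $j$. The $s$-th coefficient of the characteristic polynomial of each $x_i$ over $B$ then has order at least $s$. So $\m$ is integral over $J$, and the two ideals have the same multiplicity. That is, $\mu(f)=1$.
\end{proof}

\begin{theorem}\label{thm:teissier}
Assume that $p>\max\{\mu(f),2\}$. Then $\Sw(f)=0$, and for a generic hyperplane $H$,
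$$\kappa(f)=\mu(f)+\mu(f|_H).$$
\end{theorem}

\begin{proof}
Choose $\ell$ as in \eqref{eq:ST}. If $\Sw(f)>0$, then $\mu(f)=\bar\mu(f)+\Sw(f)\ge p$, contrary to the assumption. So $\bar\mu(f)=\mu(f)$. By Theorem \ref{thm:hyp} and Lemma \ref{lm:2mu}, for generic $z$,
$$\bar\mu_z(f)+\Sw\Phi_z=\kappa(f)-\mu(f)\le\max\{\mu(f)-1,1\}\le p-2.$$
Thus $\Sw\Phi_z=0$ by \eqref{eq:ST}, and $\kappa(f)=\mu(f)+\bar\mu_z(f)$.

Next we show that $\mu(f|_H)$ is finite. The series $\theta=\sum x_i\eta_i$ is nonzero. Otherwise all monomials of $f$ would have degree divisible by $p$, giving $\mu(f)\ge(p-1)^{n+1}\ge p$. Since $\theta\equiv\tau z$ modulo $J_z$, formula \eqref{eq:norm} gives
$$\mu(f|_H)=\dim R/(\langle z\rangle+J_z)\le\dim R/(\langle\theta\rangle+J_z)<\infty.$$
Now Theorem \ref{thm:hyp} gives $\bar\mu(f|_H)=\bar\mu_z(f)\le p-2$. By \eqref{eq:ST} we have $\Sw(f|_H)=0$, so $\mu(f|_H)=\bar\mu_z(f)$.
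\end{proof}

\begin{example}
The bound $p>\mu(f)$ is sharp for every $n$ and every odd $p$. Take
$$f=x_0^p+x_0^{p+1}+x_1^2+\cdots+x_n^2.$$
Then $\mu(f)=p$ and $\mu(f|_H)=1$. For $z=x_0+\sum_{i\ge1} c_ix_i$, the ideal $J_z$ defines the curve $2x_i=c_ix_0^p$. Hence $\kappa(f)=p\ne\mu(f)+\mu(f|_H)$. Theorem \ref{thm:hyp} gives $\bar\mu(f)=p-1$, so $\Sw(f)=1$.

The prime $2$ must be excluded too: for $p=2$ and $f=x_0x_1$, we have $\mu(f)=1$ and $\mu(f|_H)=\infty$.
\end{example}

Finally, let $V\subset\mathbb P^{n+1}$ be an irreducible hypersurface of degree $d\ge3$ with isolated singularities. Let $\rho$ be its Gauss map and $\check d$ the degree of its dual. We read $\deg(\rho)\cdot\check d$ as $0$ when the dual is not a hypersurface. Choose a hyperplane at infinity transversal to $V$, and let $f_P$ be the germ of the affine equation at a singular point $P$.

\begin{corollary}\label{cor:pl2}
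Assume that $p>\max\{\mu(f_P),2\}$ for every singular point $P$. This is the case if $p>(d-1)^{n+1}$. Then $\Sw(f_P)=0$ for every $P$, and
$$\deg(\rho)\cdot\check d=d(d-1)^n-\sum_P\big(\mu(f_P)+\mu(f_P|_{H_P})\big),$$
where $H_P$ is a generic hyperplane through $P$.
\end{corollary}

\begin{proof}
In any characteristic, $\deg(\rho)\cdot\check d=d(d-1)^n-\sum_P\kappa(f_P)$; see \cite{Pie78, Kle94}. So the conclusion follows from Theorem \ref{thm:teissier}.

If $p>(d-1)^{n+1}$, then $p>d$. By Euler's relation, the partial derivatives of the affine equation then have no common zero at infinity. B\'ezout's theorem gives $\mu(f_P)\le(d-1)^{n+1}<p$.
\end{proof}

For plane curves this replaces the condition $p>d(d-1)$ of \cite{Ng16} by $p>(d-1)^2$. We do not claim that this bound in terms of the degree is optimal.

\end{document}
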